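\documentclass[12pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\let\la=\lambda
\let\e=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathcal S}

\begin{document}
\title[Optimal Bloom bounds]{Optimal Bloom bounds for iterated commutators and the converse to Bloom's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact dependence on the two $A_p$ constants in Bloom's inequality for iterated commutators of singular integrals, and in the reverse inequality. For odd or even kernels the reverse inequality holds for arbitrary weights, with a constant independent of them. We also settle a conjecture of Lerner, Ombrosi and Rivera-R\'ios on the converse to Bloom's theorem: it holds for a homogeneous singular integral if and only if the kernel is not supported in a half-space.
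\end{abstract}

\keywords{Iterated commutators, Bloom BMO, sharp weighted estimates.}
\subjclass[2020]{42B20, 42B25}
\maketitle

\section{Introduction}

Let $m\in\mathbb N$ and let $b\in L^m_{\rm loc}(\R^n)$ be complex-valued. Commuting a linear operator $T$ with multiplication by $b$, $m$ times in a row, produces
\begin{equation}\label{binom}
T_b^mf=\sum_{k=0}^m(-1)^k\binom mk b^{m-k}T(b^kf).
\end{equation}
Operator norms are computed on bounded, compactly supported $f$. A weight is a locally integrable function that is positive almost everywhere.

By a Calder\'on--Zygmund operator we mean an $L^2$ bounded operator such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f$, where $|K(x,y)|\le C_K|x-y|^{-n}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}$$
when $|x-y|>2|x-x'|$. Here $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\frac{dt}t<\infty$.

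Following Hyt\"onen \cite{H21}, we call a kernel $K$ \emph{non-degenerate} in either of two cases.
\begin{enumerate}
\item[(a)] $K$ satisfies the two estimates above (only $\omega(0+)=0$ is needed), and there is $c_0>0$ such that for all $y\in\R^n$ and $r>0$ some $x$ with $|x-y|\ge r$ satisfies $|K(x,y)|\ge c_0r^{-n}$.
\item[(b)] $K(x,y)=\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-n}$, where $\Omega\in L^1(S^{n-1})\setminus\{0\}$.
\end{enumerate}
We call it \emph{two-sided} if in case (a) the point $x$ can be chosen so that also $|K(y,x)|\ge c_0r^{-n}$, or if in case (b) $\Omega(\theta)\Omega(-\theta)\ne0$ on a set of positive measure. Every symmetric or antisymmetric non-degenerate kernel is two-sided.

The symbol $T_\Omega$ is reserved for the principal value operator with a kernel as in (b), where $\Omega$ is Dini continuous and has mean zero. This is a Calder\'on--Zygmund operator, and both $K(x,y)$ and $K(y,x)$ satisfy (a). We call $T_\Omega$ \emph{one-sided} if, for some unit vector $e$, $\Omega(\theta)=0$ whenever $\theta\cdot e>0$. An example for $n\ge2$ is $\Omega(\theta)=\theta_2\min\{\theta_1,0\}$.

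For $1<p<\infty$ and $s,t\ge1$ put
$$q=\max\Big\{1,\frac1{p-1}\Big\},\qquad \Phi(s,t)=\big(\min\{s,t\}^m\max\{s,t\}\big)^q.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $m\in\mathbb N$. Given weights $\mu,\la$, write $\nu=(\mu/\la)^{1/p}$. The constants $c>0$ below depend only on $n,m,p$ and the operator or kernel.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\mu,\la\in A_p$ and $T$ is a Calder\'on--Zygmund operator, then
\begin{equation}\label{upper}
\|T_b^m\|_{L^p(\mu)\to L^p(\la)}\le c\,\Phi\big([\la]_{A_p},[\mu]_{A_p}\big)\|b\|_{BMO_{\nu^{1/m}}}^m.
\end{equation}
\item Let $K$ be non-degenerate, and suppose that
\begin{equation}\label{rwt}
\|\chi_E\,T_b^m(\chi_F)\|_{L^{p,\infty}(\la)}\le \mathcal N\mu(F)^{1/p}
\end{equation}
for all bounded measurable sets $E,F$ at positive distance. If at least one of the weights is in $A_p$, then
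\begin{equation}\label{lower1}
\|b\|^m_{BMO_{\nu^{1/m}}}\le c\min\{[\la]_{A_p},[\mu]_{A_p}\}^{1/p}\,\mathcal N.
\end{equation}
If $K$ is two-sided, then for arbitrary weights
\begin{equation}\label{lower2}
\|b\|^m_{BMO_{\nu^{1/m}}}\le c\,\mathcal N.
\end{equation}
\item Let $s,t\ge1$. If $T$ is a Calder\'on--Zygmund operator such that $K(x,y)$ and $K(y,x)$ are non-degenerate, then there are weights with $[\la]_{A_p}\le s$, $[\mu]_{A_p}\le t$ and a non-constant $b\in BMO_{\nu^{1/m}}$ such that
\begin{equation}\label{opt1}
\|T_b^m\|_{L^p(\mu)\to L^p(\la)}\ge c\,\Phi(s,t)\|b\|^m_{BMO_{\nu^{1/m}}}.
\end{equation}
If $T=T_\Omega$ is one-sided, then there are also such $\la,\mu,b$ with
\begin{equation}\label{opt2}
\|b\|^m_{BMO_{\nu^{1/m}}}\ge c\min\{s,t\}^{1/p}\|T_b^m\|_{L^p(\mu)\to L^p(\la)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) concerns only the kernel. In (\ref{rwt}), $T_b^m(\chi_F)(x)$ means $\int_F(b(x)-b(y))^mK(x,y)\,dy$, and the integrand is integrable over $E\times F$.
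\end{remark}

Here, with $f_Q=\frac1{|Q|}\int_Qf$, $\eta(Q)=\int_Q\eta$, and suprema over cubes with sides parallel to the axes,
$$\|b\|_{BMO_\eta}=\sup_Q\frac1{\eta(Q)}\int_Q|b-b_Q|,\qquad [w]_{A_p}=\sup_Q\,w_Q\big((w^{1-p'})_Q\big)^{p-1}.$$
If $\eta$ is not locally integrable, cubes with $\eta(Q)=\infty$ impose no condition on $b$.

Our second theorem describes the triples of weights for which a characterization of this kind is possible. We write $u\simeq v$ if $u/v$ is essentially bounded above and away from zero.

\begin{theorem}\label{conv}
Let $1<p<\infty$, $m\in\mathbb N$, and let $T$ be a Calder\'on--Zygmund operator with non-degenerate kernel. Suppose that weights $\la,\mu,\eta$ satisfy
\begin{gather}
\|T_b^m\|_{L^p(\mu)\to L^p(\la)}\le C\|b\|_{BMO_\eta}^m\quad\text{for all }b,\label{U}\\
\|T_b^m\|_{L^p(\mu)\to L^p(\la)}<\infty\ \Longrightarrow\ b\in BMO_\eta.\label{L}
\end{gather}
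\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Then $\eta\simeq(\mu/\la)^{1/(pm)}$.
\item If the kernel is two-sided, or if $T=T_\Omega$ is not one-sided, then $\la,\mu\in A_p$.
\item On the other hand, for every one-sided $T_\Omega$ there is a triple satisfying (\ref{U}) and (\ref{L}) with $\mu=1$ and $\la\notin A_p$.
\end{enumerate}
\end{theorem}

We now compare these statements with earlier work.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item \emph{The upper bound.} For $m=1$, boundedness goes back to Coifman, Rochberg and Weiss \cite{CRW} without weights, and to Bloom \cite{B} and Holmes, Lacey and Wick \cite{HLW} with two weights. Lerner, Ombrosi and Rivera-R\'ios \cite{LOR17,LOR19} proved (\ref{upper}) with $(st)^{\frac{m+1}2q}$ in place of $\Phi(s,t)$. The two functions coincide if $m=1$. They also coincide if $s=t$, where they give the sharp one-weight bound of Chung, Pereyra and P\'erez \cite{CPP}.

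Lerner, Lorist and Ombrosi \cite{LLO} showed that neither exponent can be lowered when $m=1$. For $m\ge2$ and $p\notin[\frac{1+3m}{2m},\frac{1+3m}{m+1}]$ they found a second bound, incomparable with the first. They asked about the remaining range of $p$, which contains $p=2$. Theorem \ref{main} gives the best bound for all $m,p,s,t$. It is smaller than the bound of \cite{LOR19} by the factor $(\max\{s,t\}/\min\{s,t\})^{\frac{m-1}2q}$.

\vskip 2mm
\item \emph{The lower bound.} For $\la,\mu\in A_p$ and real $b$, the necessity of $BMO_{\nu^{1/m}}$ was proved in \cite{LOR19} for homogeneous kernels of constant sign on an open set of directions. Hyt\"onen \cite{H21} extended it to all non-degenerate kernels, and used off-support hypotheses in the spirit of (\ref{rwt}). The restriction to real $b$ for $m\ge2$ was recently removed by J.~Li and K.~Li \cite{LL}, so we claim no novelty for complex symbols as such.

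For arbitrary weights, the closest result that we know is due to Isralowitz, Pott and Treil \cite{IPT}. For $m=1$ they control a different, two-weight oscillation of $b$ by the commutators with all the Riesz transforms, with a constant independent of the weights.

\vskip 2mm
\item \emph{The converse.} In \cite[Conjecture 1.7]{LOR21} it was conjectured that (\ref{U}) and (\ref{L}) force $\la,\mu\in A_p$ and $\eta\simeq(\mu/\la)^{1/(pm)}$, whenever $T$ and its adjoint are non-degenerate. Partial results were obtained there when $\la,\mu\in A_p$ or $\eta=1$. By Theorem \ref{conv}, the assertion about $\eta$ is always true. The full conjecture is true for the Hilbert transform, each Riesz transform and the Beurling transform, but false in the generality stated.
\end{list}

\vskip 2mm
In short, the following points are new to the best of our knowledge.
\begin{list}{\labelitemi}{\leftmargin=1em}
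\item Estimate (\ref{upper}) for $m\ge2$, and its optimality for every pair of $A_p$ constants.
\item The weight-free estimate (\ref{lower2}) for a single kernel and all $m$, and its optimal substitute (\ref{lower1}) for general kernels.
\item The solution of the conjecture from \cite{LOR21}.
\end{list}

Section 2 collects the tools. Theorems \ref{main} and \ref{conv} are proved in Sections 3 and 4. Section 5 contains some consequences and one question that we leave open.

\section{Preliminaries}

We denote the side length of $Q$ by $\ell_Q$, its concentric dilate by $AQ$, and the uncentered maximal operator over cubes by $M$.

\subsection{Non-degenerate kernels}
The next lemma is a variant of a statement in \cite[Section 2]{H21}.

\begin{lemma}\label{ker}
Let $K$ be non-degenerate and let $\e>0$. There is $A>1$ with the following property. Every cube $Q$ has a translate $\widetilde Q\subset AQ$, at positive distance from $Q$, such that for some $k\in\mathbb C$,
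\begin{equation}\label{kest}
|k|\ge\frac1{A|Q|},\qquad\int_{\widetilde Q}\int_Q|K(x,y)-k|\,dy\,dx\le\e|k||Q|^2.
\end{equation}
In case (a) one even has $|K(x,y)-k|\le\e|k|$ on $\widetilde Q\times Q$. If $K$ is two-sided, then $\widetilde Q$ can be chosen so that the same holds also for $K(y,x)$, with another $k$.
\end{lemma}

\begin{proof}
Let $R$ be large and put $r=R\ell_Q$. In case (a), let $y_0$ be the center of $Q$, and take $x_0$ with $|x_0-y_0|\ge r$ and $|K(x_0,y_0)|\ge c_0r^{-n}$. The size condition gives $|x_0-y_0|\le cr$. Set $\widetilde Q=Q+x_0-y_0$ and $k=K(x_0,y_0)$. Then $|K-k|\le c\,\omega(c/R)r^{-n}$ on $\widetilde Q\times Q$, which suffices. In the two-sided case the same argument applies to $K(y,x)$.

In case (b), let $z\ne0$ be a Lebesgue point of $h=K(\cdot,0)$ with $h(z)\ne0$. In the two-sided case we require the same of $-z$. Set $\widetilde Q=Q+rz$ and $k=r^{-n}h(z)$. By homogeneity, the integral in (\ref{kest}) divided by $|k||Q|^2$ is at most
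$$\frac{R^n}{|h(z)|}\int_{[-1/R,1/R]^n}|h(z+u)-h(z)|\,du,$$
and this tends to zero as $R\to\infty$.
\end{proof}

\subsection{Sparse families and mean oscillations}
We use dyadic lattices as in \cite{LOR17,LOR19}; any two cubes of a lattice are nested or disjoint. A family $\Sp$ of cubes is $\gamma$-sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\Sp$, with $|E_Q|\ge\gamma|Q|$. Below, $\gamma$ depends only on $n$. For a sparse subfamily $\Sp$ of a dyadic lattice, the self-adjoint operator $A_\Sp f=\sum_{Q\in\Sp}f_Q\chi_Q$ satisfies (see \cite{CMP})
\begin{equation}\label{spnorm}
\|A_\Sp\|_{L^p(w)\to L^p(w)}\le c_{n,p}[w]_{A_p}^q.
\end{equation}

Let $T$ be a Calder\'on--Zygmund operator, let $b$ be real, and let $f$ be bounded with compact support. By \cite{LOR17} for $m=1$ and \cite{IR} in general, there are $3^n$ dyadic lattices and sparse families $\Sp_j$ in them such that almost everywhere
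\begin{equation}\label{dom}
|T_b^mf|\le c\sum_{j=1}^{3^n}\sum_{k=0}^m\sum_{Q\in\Sp_j}|b-b_Q|^{m-k}\big(|b-b_Q|^k|f|\big)_Q\,\chi_Q.
\end{equation}
By \cite[Lemma 5.1]{LOR17}, each $\Sp_j$ can be enlarged, remaining sparse in its lattice, so that for all $Q\in\Sp_j$ and almost everywhere on $Q$,
\begin{equation}\label{aug}
|b-b_Q|\le2^{n+2}\sum_{P\in\Sp_j,\,P\subseteq Q}\big(|b-b_P|\big)_P\,\chi_P.
\end{equation}

For $0<\delta<1$, the local mean oscillation of $b$ on $Q$ is
$$\omega_\delta(b;Q)=\inf\big\{\rho>0:\ |\{x\in Q:|b(x)-z|>\rho\}|\le\delta|Q|\ \text{for some }z\in\mathbb C\big\}.$$
Lerner's formula \cite{L10}, in the form given by Hyt\"onen \cite{H14}, says the following. For real $b$ and every cube $Q$ there is a $\frac12$-sparse family $\Sp$ of dyadic subcubes of $Q$ such that, with $m_b(Q)$ a median of $b$ on $Q$,
\begin{equation}\label{lerner}
|b-m_b(Q)|\le2\sum_{P\in\Sp}\omega_{2^{-n-2}}(b;P)\chi_P\quad\text{a.e. on }Q.
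\end{equation}
The following consequence replaces \cite[Lemma 2.1]{LOR19}, where $\eta\in A_\infty$ was required.

\begin{lemma}\label{JS}
Let $\delta=2^{-n-4}$, $A\ge1$, $B>0$, and let $\eta$ be measurable and positive almost everywhere. If $b$ is locally integrable and
$$\omega_\delta(b;Q)\le B\big((\eta^{1/2})_{AQ}\big)^2$$
for all cubes $Q$, then $\|b\|_{BMO_\eta}\le c_{n,A}B$.
\end{lemma}

\begin{proof}
We may assume that $b$ is real. We first remove the dilation. Let $\eta(Q)<\infty$, and let $Q'$ be concentric with $Q$, with $|Q'|=(1-\delta)|Q|$. Choose $N=N(n,A)$ so that $AP\subset Q$ for every cube $P\subset Q'$ with $\ell_P=\ell_{Q'}/N$. For each such $P$ there is $z_P$ with
$$|b-z_P|\le D:=c_{n,A}B\big((\eta^{1/2})_Q\big)^2$$
on $P$, outside a set of measure at most $\delta|P|$. If two such cubes share at least half of their volume, then their constants differ by at most $2D$. Partition $Q'$ into $N^n$ equal cubes. Any two of them are joined by at most $2nN$ steps of this kind. Hence there is $z$ such that $|b-z|\le(4nN+1)D$ on $Q$, outside a set of measure at most $2\delta|Q|$. Thus
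$$\omega_{2^{-n-2}}(b;Q)\le cB\big((\eta^{1/2})_Q\big)^2.$$
Use this for all the cubes in (\ref{lerner}). Since $M$ is bounded on $L^2$,
$$\int_Q|b-b_Q|\le cB\sum_{P\in\Sp}\big((\eta^{1/2})_P\big)^2|E_P|\le cB\int M(\eta^{1/2}\chi_Q)^2\le cB\,\eta(Q).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $\eta=\nu^{1/m}$.

\subsection{Proof of part (i)}
It suffices to treat real $b$. Indeed, if $b=b_1+ib_2$, then $z\mapsto T^m_{b_1+zb_2}f$ is a polynomial of degree at most $m$. Its value at $i$ is therefore a fixed linear combination of its values at $0,1,\dots,m$.

Let $\|b\|_{BMO_\eta}=1$. For a subfamily $\Sp$ of a dyadic lattice and $f\ge0$, set
$$B_\Sp f=\sum_{Q\in\Sp}f_Q\Big(\sum_{P\in\Sp,\,P\subseteq Q}\eta_P\chi_P\Big)^m.$$
We integrate (\ref{dom}) against $g\ge0$. As in \cite{LLO}, we remove the mixed terms by means of
$$|b(x)-b_Q|^{m-k}|b(y)-b_Q|^k\le|b(x)-b_Q|^m+|b(y)-b_Q|^m.$$
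Then (\ref{aug}) gives
\begin{equation}\label{twoforms}
\int|T_b^mf|\,g\le c\sum_{j=1}^{3^n}\Big(\int g\,B_{\Sp_j}|f|+\int|f|\,B_{\Sp_j}g\Big).
\end{equation}

In \cite{LOR19} such forms are bounded by a composition with $m$ multiplications by $\eta$. That route passes through $m-1$ intermediate weights. The next proposition uses a single multiplication by $\nu$, and lets us choose on which side of it to pay.

\begin{prop}\label{key}
For every $R\ge1$ and $f\ge0$, the following hold pointwise:
\begin{align}
B_\Sp f&\le c_m\big(R^{m-1}A_\Sp(\nu A_\Sp f)+R^{-1}A_\Sp(\nu A_\Sp^{m+1}f)\big),\label{key1}\\
B_\Sp f&\le c_m\big(R^{m-1}A_\Sp(\nu A_\Sp f)+R^{-1}A_\Sp^{m+1}(\nu A_\Sp f)\big).\label{key2}
\end{align}
\end{prop}

We first deduce (\ref{upper}). Let $\Sp$ be sparse and non-empty, and let $N_w\ge1$ be the norm of $A_\Sp$ on $L^p(w)$. Multiplication by $\nu$ is an isometry from $L^p(\mu)$ to $L^p(\la)$. Hence (\ref{key1}) with $R=N_\mu$ bounds the norm of $B_\Sp:L^p(\mu)\to L^p(\la)$ by $cN_\la N_\mu^m$, and (\ref{key2}) with $R=N_\la$ bounds it by $cN_\la^mN_\mu$. Thus
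\begin{equation}\label{Bnorm}
\|B_\Sp\|_{L^p(\mu)\to L^p(\la)}\le c\min\{N_\la,N_\mu\}^m\max\{N_\la,N_\mu\}.
\end{equation}
Multiplication by $\nu$ is also an isometry from $L^{p'}(\la^{1-p'})$ to $L^{p'}(\mu^{1-p'})$. By duality, the norms of $A_\Sp$ on these two spaces are $N_\la$ and $N_\mu$. So $B_\Sp$ obeys the same bound between them. Now (\ref{twoforms}) and (\ref{spnorm}) yield (\ref{upper}).

\begin{proof}[Proof of Proposition \ref{key}]
We use an inequality of Carlson's type \cite{C}: for $a_l\ge0$,
\begin{equation}\label{carlson}
\Big(\sum_{l\ge0}a_l\Big)^m\le(2m)^{m-1}\sum_{l\ge0}\big(R^{m-1}+R^{-1}l^m\big)a_l^m.
\end{equation}
This is trivial for $m=1$. For $m\ge2$, H\"older's inequality bounds the left-hand side by
$$\Big(\sum_{l\ge0}(R+l)^{-\frac m{m-1}}\Big)^{m-1}\sum_{l\ge0}(R+l)^ma_l^m\le\frac{m^{m-1}}R\sum_{l\ge0}(R+l)^ma_l^m,$$
and (\ref{carlson}) follows.

By monotone convergence we may assume that $\Sp$ is finite. Fix $x$, and let $Q_1\supsetneq\dots\supsetneq Q_N$ be the cubes of $\Sp$ containing $x$. Then
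$$B_\Sp f(x)=\sum_{i=1}^Nf_{Q_i}\Big(\sum_{j=i}^N\eta_{Q_j}\Big)^m.$$
For integers $u,v\ge0$, with $0^0=1$, put
$$\Sigma_{u,v}=\sum_{1\le i\le j\le N}(j-i)^u(N-j)^vf_{Q_i}\nu_{Q_j}.$$
Apply (\ref{carlson}) to the inner sum, first with $l=j-i$ and then with $l=N-j$. Since $(\eta_Q)^m\le\nu_Q$, we obtain
\begin{equation}\label{sig}
B_\Sp f(x)\le c_m\big(R^{m-1}\Sigma_{0,0}+R^{-1}\min\{\Sigma_{m,0},\Sigma_{0,m}\}\big).
\end{equation}

For every $h\ge0$ we have $A_\Sp h\ge\sum_{i\le j}h_{Q_i}$ on $Q_j$. By induction on $u$,
\begin{equation}\label{iter}
A_\Sp^{u+1}h\ge\sum_{i\le j}\binom{j-i+u}{u}h_{Q_i}\ge\frac1{u!}\sum_{i\le j}(j-i)^uh_{Q_i}\quad\text{on }Q_j.
\end{equation}
In particular,
$$\nu_{Q_j}\sum_{i\le j}(j-i)^uf_{Q_i}\le u!\,(\nu A_\Sp^{u+1}f)_{Q_j}.$$
Apply (\ref{iter}) once more, on $Q_N$, with exponent $v$ and $h=\nu A_\Sp^{u+1}f$. This gives
$$\Sigma_{u,v}\le u!\,v!\,A_\Sp^{v+1}(\nu A_\Sp^{u+1}f)(x).$$
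Together with (\ref{sig}), it proves both estimates.
\end{proof}

\subsection{Proof of part (ii)}
Put $\delta=2^{-n-4}$ and $\kappa=\frac1{8m}$. Let $\Theta=1$ if $K$ is two-sided, and $\Theta=\min\{[\la]_{A_p},[\mu]_{A_p}\}^{1/p}$ otherwise. By Lemma \ref{JS}, it suffices to find $A$, depending only on $K,n,m$, such that for all $Q$,
\begin{equation}\label{goal}
\omega_\delta(b;Q)^m\le c\,\Theta\,\mathcal N H^m,\qquad\text{where }H=\big((\eta^{1/2})_{AQ}\big)^2.
\end{equation}
The following statement plays the role of the median argument of \cite{LOR19,H21}.

\begin{prop}\label{sep}
There is $\xi=\xi(n,m)>0$ with the following property. Let $|Q|=|\widetilde Q|$ and $\omega_\delta(b;Q)>0$. Then there are $z\in\mathbb C$, $\rho\ge\frac\kappa4\omega_\delta(b;Q)$, and sets $U,V$ of measure at least $\xi|Q|$, one contained in $Q$ and the other in $\widetilde Q$, such that
$$|b-z|\ge\rho\ \text{ on }U,\qquad|b-z|\le\kappa\rho\ \text{ on }V.$$
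\end{prop}

Assume this for the moment. Take $A$ and $\widetilde Q$ from Lemma \ref{ker} with $\e=\xi^2/45$. We may suppose that $\omega_\delta(b;Q)>0$. Denote the two sets of Proposition \ref{sep} by $E\subset Q$ and $\widetilde E\subset\widetilde Q$.

Choose $\alpha,\beta\in(0,\infty)$ such that
\begin{itemize}
\item $\mu\le\alpha$ on at least one third of $E$, and $\mu\ge\alpha$ on at least two thirds;
\item $\la\ge\beta$ on at least one third of $E$, and $\la\le\beta$ on at least two thirds.
\end{itemize}
Define $\widetilde\alpha,\widetilde\beta$ in the same way on $\widetilde E$. Then $\mu/\la\ge\alpha/\beta$ on at least one third of $E$, and similarly on $\widetilde E$. By Chebyshev's inequality,
\begin{equation}\label{quant}
(\alpha/\beta)^{1/p}\le cH^m,\qquad(\widetilde\alpha/\widetilde\beta)^{1/p}\le cH^m.
\end{equation}

Let $Y=E\cap\{\mu\le\alpha\}$ and $X=\widetilde E\cap\{\la\ge\widetilde\beta\}$. For $F\subset Y$, (\ref{rwt}) and Kolmogorov's inequality give
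$$\int_X|T_b^m(\chi_F)|\le p'|X|^{1/p'}\widetilde\beta^{-1/p}\mathcal N\mu(F)^{1/p}\le p'\mathcal N(\alpha/\widetilde\beta)^{1/p}|Q|.$$
Any $f$ with $|f|\le\chi_Y$ is a combination of four functions with values in $[0,1]$, and each of these is an average of characteristic functions. Hence, whenever $|f|\le\chi_Y$ and $|g|\le\chi_X$,
\begin{equation}\label{bil}
\Big|\iint(b(x)-b(y))^mK(x,y)f(y)g(x)\,dy\,dx\Big|\le4p'\mathcal N(\alpha/\widetilde\beta)^{1/p}|Q|.
\end{equation}

The function $\varphi=\rho^m(b-z)^{-m}$ satisfies $|\varphi|\le1$ on $U$. If $X\subset U$, take $g=\varphi\chi_X$ and $f=\chi_Y$. Otherwise $Y\subset U$, and we take $g=\chi_X$ and $f=(-1)^m\varphi\chi_Y$. In both cases, on $X\times Y$,
$$(b(x)-b(y))^mf(y)g(x)=\rho^m(1+\theta(x,y)),\qquad|\theta|\le(1+\kappa)^m-1\le\tfrac14.$$
Since $|X||Y|\ge\xi^2|Q|^2/9$, it follows from (\ref{kest}) that the left-hand side of (\ref{bil}) is at least
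$$\rho^m|k|\Big(\frac34|X||Y|-\frac54\e|Q|^2\Big)\ge\frac{\xi^2}{18A}\rho^m|Q|.$$
Consequently,
\begin{equation}\label{oneway}
\omega_\delta(b;Q)^m\le c\,\mathcal N(\alpha/\widetilde\beta)^{1/p}.
\end{equation}

If $K$ is two-sided, the same argument works with $x\in E$ and $y\in\widetilde E$. It gives (\ref{oneway}) with $\widetilde\alpha/\beta$ in place of $\alpha/\widetilde\beta$. Multiplying the two estimates and using (\ref{quant}), we get
$$\omega_\delta(b;Q)^{2m}\le c\,\mathcal N^2\Big(\frac\alpha\beta\cdot\frac{\widetilde\alpha}{\widetilde\beta}\Big)^{1/p}\le c\,\mathcal N^2H^{2m},$$
which is (\ref{goal}).

In the general case, Chebyshev's inequality gives $\alpha\le c\mu_{AQ}$ and $\widetilde\alpha^{1-p'}\le c(\mu^{1-p'})_{AQ}$. Thus $\alpha/\widetilde\alpha\le c[\mu]_{A_p}$, and in the same way $\beta/\widetilde\beta\le c[\la]_{A_p}$. Since
\begin{equation}\label{split}
\frac\alpha{\widetilde\beta}=\frac\alpha{\widetilde\alpha}\cdot\frac{\widetilde\alpha}{\widetilde\beta}=\frac\beta{\widetilde\beta}\cdot\frac\alpha\beta,
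\end{equation}
(\ref{goal}) follows from (\ref{oneway}) and (\ref{quant}).

\begin{proof}[Proof of Proposition \ref{sep}]
Write $\rho_0=\omega_\delta(b;Q)$. Let $r$ be the infimum of the radii of closed discs that contain the values of $b$ on at least half of $\widetilde Q$.

Suppose that $r<\kappa\rho_0/2$. Choose $z$ so that $V=\widetilde Q\cap\{|b-z|\le\kappa\rho_0/2\}$ has measure at least $|Q|/2$. Put $\rho=\rho_0/2$ and $U=Q\cap\{|b-z|>\rho\}$. Then $|U|>\delta|Q|$ by the definition of $\rho_0$.

Suppose now that $r\ge\kappa\rho_0/2$. Choose $z_0$ with $|b-z_0|\le2r$ on at least half of $\widetilde Q$. If $|b-z_0|\ge2r/\kappa$ on at least half of $Q$, we are done with $z=z_0$ and $\rho=2r/\kappa$. If not, cover the disc $\{|\zeta-z_0|<2r/\kappa\}$ by at most $c\kappa^{-4}$ discs of radius $\kappa r/2$. One of them, with center $z$, contains the values of $b$ on a set $V\subset Q$ with $|V|\ge c'\kappa^4|Q|$. Put $\rho=r/2$ and $U=\widetilde Q\cap\{|b-z|>\rho\}$. Then $|U|>|Q|/2$ by the definition of $r$.
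\end{proof}

\subsection{Proof of part (iii)}
We begin with (\ref{opt1}). As in the one-weight example of \cite{CPP}, we use power weights.

It suffices to consider $p\ge2$, so that $q=1$. Indeed, up to sign, the transpose of $T_b^m$ is the commutator of the transpose of $T$. Passing to it replaces $(p,\mu,\la)$ by $(p',\la^{1-p'},\mu^{1-p'})$. This leaves $\nu$ unchanged, and $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$.

For $0<\alpha\le n$ one has $[\,|x|^{\alpha-n}]_{A_p}\le C_1/\alpha$ with $C_1=C_1(n)$. Set
$$\alpha=\min\{n,C_1/s\},\quad\beta=\min\{n,C_1/t\},\quad\la=|x|^{\alpha-n},\quad\mu=|x|^{\beta-n}.$$
Then $[\la]_{A_p}\le s$ and $[\mu]_{A_p}\le t$. Also $\eta=|x|^\gamma$, where $\gamma=\frac{\beta-\alpha}{pm}$ and $m|\gamma|\le n/2$. Define
$$b(x)=\int_1^{|x|}r^{\gamma-1}dr.$$

We claim that $\|b\|_{BMO_\eta}\le c_n$. If $\operatorname{dist}(0,Q)\ge\ell_Q$, the required bound on $Q$ follows from $|\nabla b|=\eta/|x|$. Otherwise $Q\subset B(0,R)$ with $R=(1+\sqrt n)\ell_Q$. If $z$ is the value of $b$ on $\{|x|=R\}$, then
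$$\int_{B(0,R)}|b-z|=\int_0^Rr^{\gamma-1}|B(0,r)|\,dr\le c_nR^{n+\gamma}\le c_n'\,\eta(Q).$$

Since $K(y,x)$ is non-degenerate, for each $r>0$ there is $y_r$ with $r\le|y_r|\le C_2r$ and $|K(0,y_r)|\ge c_0r^{-n}$. By smoothness, there is $\e\in(0,\frac12)$, depending only on $T$, such that
$$|K(x,y)-K(0,y_r)|\le\tfrac12|K(0,y_r)|\qquad(|x|\le\e r,\ |y-y_r|\le\e r).$$
Let $D=\max\{4C_2,1/\e\}\ge4$, $r_j=D^{-j}$ and $B_j=B(y_{r_j},\e r_j)$. These balls are pairwise disjoint, and $D^{-j-1}<|y|<D^{-j+1}$ on $B_j$. Put
$$a_-=\min\{\alpha,\beta\},\qquad a_+=\max\{\alpha,\beta\},\qquad J=\lceil n/a_-\rceil,$$
and define
$$f(y)=|y|^{-\beta/p}\sum_{j=1}^J\frac{|K(0,y_{r_j})|}{K(0,y_{r_j})}\chi_{B_j}(y),\qquad E=\{D^{-4J}<|x|<D^{-3J}\}.$$
Then $\|f\|_{L^p(\mu)}\le cJ^{1/p}$.

Let $x\in E$ and $y\in B_j$, where $1\le j\le J$. Then
$$\operatorname{Re}\big(K(x,y)f(y)\big)\ge c|y|^{-n-\beta/p}.$$
The number $u=\log(|y|/|x|)$ satisfies $1/a_+\le J\le u\le4J\log D$. Since $|\gamma|\le a_+$,
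$$b(y)-b(x)=\max\{|x|^\gamma,|y|^\gamma\}\int_0^ue^{-|\gamma|v}dv\ge\frac{\max\{|x|^\gamma,|y|^\gamma\}}{3a_+}.$$
Moreover, since $Ja_-\le2n$,
$$|x|^{\alpha/p}|y|^{-\beta/p}\max\{|x|^{m\gamma},|y|^{m\gamma}\}=e^{-ua_-/p}\ge c.$$
Combining these estimates and integrating in $y$, we find that
$$|T_b^mf(x)|\ge c\,a_+^{-m}J|x|^{-\alpha/p}\qquad(x\in E).$$
Hence $\|T_b^mf\|_{L^p(\la)}\ge c\,a_+^{-m}J^{1+1/p}$. The norm of $T_b^m$ is therefore at least $c\,a_+^{-m}a_-^{-1}\ge c\,\Phi(s,t)$. This proves (\ref{opt1}).

For (\ref{opt2}), let $p\in(1,\infty)$, let $e$ be as in the definition of a one-sided operator, and put
\begin{equation}\label{half}
\Pi_+=\{x\cdot e>0\},\qquad\Pi_-=\R^n\setminus\Pi_+.
\end{equation}
Then $K=0$ on $\Pi_+\times\Pi_-$. Let $\la=\mu=1$ on $\Pi_-$, and let $\la=s$, $\mu=t$ on $\Pi_+$. Clearly $[\la]_{A_p}\le s$ and $[\mu]_{A_p}\le t$. For $b=\chi_{\Pi_+}$ we have $T_b^mf=(-1)^m\chi_{\Pi_-}T(f\chi_{\Pi_+})$, so that $\|T_b^m\|_{L^p(\mu)\to L^p(\la)}\le ct^{-1/p}$. A cube centered at the origin shows that
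$$\|b\|_{BMO_\eta}^m\ge2^{-m}\min\{1,(s/t)^{1/p}\}.$$
These two bounds give (\ref{opt2}).

\section{Proof of Theorem \ref{conv}}

In this section $\nu=(\mu/\la)^{1/p}$, and $\|\cdot\|$ is the operator norm from $L^p(\mu)$ to $L^p(\la)$. Constants may depend on $C$ in (\ref{U}).

\subsection{Proof of part (i)}
By a \emph{level set} we mean a set of positive measure of the form
$$G=\{2^i\le\mu<2^{i+1},\ 2^j\le\la<2^{j+1},\ 2^l\le\eta<2^{l+1}\},\qquad i,j,l\in\mathbb Z.$$
Put $v_G=2^{(i-j)/p}$ and $h_G=2^l$. The level sets are pairwise disjoint and cover almost all of $\R^n$. So we have to show that $v_G/h_G^m$ is bounded above and away from zero.

For the lower bound, apply Lemma \ref{ker} with $\e=\frac18$. Take $Q$ centered at a density point of $G$, and so small that $F=Q\cap G$ and $E=\widetilde Q\cap G$ have measure at least $|Q|/2$. For $b=\chi_E$ we have $\|b\|_{BMO_\eta}\le2/h_G$, and $T_b^m\chi_F=T\chi_F$ on $E$. By (\ref{kest}), H\"older's inequality and (\ref{U}),
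$$\frac{|Q|}{8A}\le\Big|\int_ET\chi_F\Big|\le c\,h_G^{-m}\mu(F)^{1/p}\Big(\int_E\la^{1-p'}\Big)^{1/p'}\le c\,\frac{v_G}{h_G^m}|Q|.$$

The upper bound rests on the following statement. It is in the spirit of the Garnett--Jones construction \cite{GJ}; related functions are used to test commutators in \cite{LOR21}.

\begin{prop}\label{ury}
Let $x_0$ be a density point of a measurable set $G$, and let $L>0$. For every sufficiently small cube $Q$ centered at $x_0$, there are a set $E\subset Q\cap G$ with $|E|=|Q|/2$ and a bounded function $\varphi$ such that $\varphi=L$ on $E$, $\varphi=0$ a.e. off $G$, and
$$\int_P|\varphi-\varphi_P|\le c_n|P\cap G|\quad\text{for all cubes }P.$$
\end{prop}

Apply this to a level set $G$. Then $\|\varphi\|_{BMO_\eta}\le c_n/h_G$. By (\ref{binom}),
$$\chi_ET_\varphi^m\chi_{G^c}=L^m\chi_ET\chi_{G^c},\qquad\chi_{G^c}T_\varphi^m\chi_E=(-L)^m\chi_{G^c}T\chi_E$$
as operators. So (\ref{U}) gives
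$$\|\chi_ET\chi_{G^c}\|+\|\chi_{G^c}T\chi_E\|\le c(Lh_G)^{-m}\le1/v_G,$$
provided that $L=L(G)$ is chosen large enough. Since $T$ is bounded on $L^p$, we also have $\|\chi_GT\chi_G\|\le c/v_G$. Thus, with $c$ independent of $G$,
\begin{equation}\label{small}
\|\chi_ET\|+\|T\chi_E\|\le c/v_G.
\end{equation}

Suppose that $v_G/h_G^m$ is unbounded. Choose distinct level sets $G_j$ such that $a_j=jh_{G_j}$ satisfies $a_j^m\le2^{-j}v_{G_j}$. In each $G_j$ choose a density point that is also a Lebesgue point of $\eta$. Around it take $Q_j$ and $E_j$ as above, with $Q_j$ so small that
$$|Q_j\cap G_j|\ge\tfrac34|Q_j|,\qquad\eta(Q_j)\le2h_{G_j}|Q_j|,\qquad a_j^{2m}|Q_j|\le2^{-j}.$$
Set $b=\sum_ja_j\chi_{E_j}$. Then $b\in L^{2m}$. Hence, for $1\le k\le m$ and bounded compactly supported $f$, we have $T(b^kf)=\sum_ja_j^kT(\chi_{E_j}f)$ in $L^2$. By (\ref{small}),
$$\|b^mT\|+\|Tb^m\|\le c\sum_j2^{-j}.$$
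For $0<k<m$, (\ref{small}) gives
$$\|b^{m-k}Tb^k\|\le c\sum_{i,j}\frac{a_i^{m-k}a_j^k}{\max\{v_{G_i},v_{G_j}\}}\le c\sum_{i,j}2^{-i(1-k/m)}2^{-jk/m}<\infty.$$
So $\|T_b^m\|<\infty$. However, $b=a_j$ on half of $Q_j$, and $b=0$ on $(Q_j\cap G_j)\setminus E_j$, which is at least a quarter of $Q_j$. Therefore
$$\int_{Q_j}|b-b_{Q_j}|\ge\frac{a_j}4|Q_j|\ge\frac j8\,\eta(Q_j),$$
and $b\notin BMO_\eta$. This contradicts (\ref{L}) and proves part (i).

\begin{proof}[Proof of Proposition \ref{ury}]
Let $Q^*=e^LQ$ and $Z=3Q^*\setminus G$. Define
$$\varphi=\min\{L,\varphi_1,\varphi_2\},\qquad\varphi_1(x)=\log^+\frac{\ell_{Q^*}}{2|x-x_0|_\infty},\qquad\varphi_2=\log^+\frac1{2M\chi_Z},$$
omitting $\varphi_2$ if $|Z|=0$. By the Coifman--Rochberg theorem \cite{CR}, $\|\log M\chi_Z\|_{BMO}\le c_n$. Since $BMO$ is a lattice, $\|\varphi\|_{BMO}\le c_n$. Also $\int\varphi\le\int\varphi_1\le c_n|Q^*|$. Hence for every cube $P$,
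\begin{equation}\label{phi}
\int_P|\varphi-\varphi_P|\le c_n\min\{|P|,|Q^*|\}.
\end{equation}

The function $\varphi$ vanishes off $Q^*$ and almost everywhere on $Z$, hence almost everywhere off $G$. On $Q$ we have $\varphi_1\ge L$. By the weak type $(1,1)$ of $M$,
$$|\{\varphi_2<L\}|\le c_ne^L|Z|.$$
As $x_0$ is a density point, this is at most $|Q|/2$ when $Q$ is small. So $E$ exists.

Finally, suppose that $\varphi(x)>0$ at some $x\in P$, since otherwise there is nothing to prove. Then $x\in Q^*$ and $M\chi_Z(x)<\frac12$. Take a cube $P'$ with $x\in P'\subset P$ and $|P'|=\min\{|P|,|Q^*|\}$. Then $P'\subset3Q^*$ and $|P'\cap Z|\le|P'|/2$. Thus $|P\cap G|\ge|P'|/2$, and (\ref{phi}) completes the proof.
\end{proof}

\subsection{Proof of part (ii)}
By part (i), we may assume that $\eta=\nu^{1/m}$.

We claim that there is $N$ with the following property. Every cube $Q$ has translates $Q_0=Q,Q_1,\dots,Q_N=Q$, consecutive ones lying at positive distance, such that
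\begin{equation}\label{cycle}
|Tf|\ge cf_{Q_{i-1}}\ \text{ on }Q_i\quad\text{for all bounded }f\ge0\text{ supported in }Q_{i-1}.
\end{equation}
If $K$ is two-sided, Lemma \ref{ker} with $\e=\frac12$ gives this with $N=2$ and $Q_1=\widetilde Q$. If $T=T_\Omega$ is not one-sided, then the open cone $\Gamma=\{z\ne0:\Omega(z/|z|)\ne0\}$ lies in no half-space through the origin. By the separation theorem its convex hull contains $0$. So there are $z_1,\dots,z_N\in\Gamma$ with sum zero. Put $Q_i=Q_{i-1}+R\ell_Qz_i$. For $R$ large, depending only on $\Omega$, (\ref{cycle}) follows from the continuity of $\Omega$.

Let $W_k=\{1/k\le\la\le k,\ 1/k\le\mu\le k\}$, $E=Q_i\cap W_k$ and $F=Q_{i-1}\cap W_k$. The symbols $\eta\chi_E$ and $\eta\chi_F$ are bounded and have $BMO_\eta$ norm at most $2$. We test (\ref{U}) twice.
\begin{itemize}
\item For $b=\eta\chi_E$ and $f=\mu^{1-p'}\chi_F$, we have $T_b^mf=\nu Tf$ on $E$.
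\item For $b=\eta\chi_F$ and $f=\nu^{-1}\la^{1-p'}\chi_F$, we have $T_b^mf=(-1)^mT(\la^{1-p'}\chi_F)$ on $E$.
\end{itemize}
Using (\ref{cycle}) and letting $k\to\infty$, we obtain, for $w=\mu$ and $w=\la$ respectively,
$$\Big(\int_{Q_i}w\Big)^{1/p}\Big(\int_{Q_{i-1}}w^{1-p'}\Big)^{1/p'}\le c|Q|.$$
Multiply these inequalities over $i$ and regroup the factors:
$$\prod_{i=1}^N(w_{Q_i})^{1/p}\big((w^{1-p'})_{Q_i}\big)^{1/p'}\le c^N.$$
By H\"older's inequality, each of the $N$ terms is at least $1$. So the term corresponding to $Q_N=Q$ is at most $c^N$, and $w\in A_p$.

\subsection{Proof of part (iii)}
We use the notation (\ref{half}). Let $a=(p-1)/2$ and $w=\min\{1,|x\cdot e|^a\}$. Then $w\in A_p$, being the minimum of two $A_p$ weights. Put
$$\mu=1,\qquad\la=\chi_{\Pi_+}+w\chi_{\Pi_-},\qquad\eta=\la^{-1/(pm)}.$$
On a small cube $Q$ centered at the origin, $\la_Q\ge\frac12$ and $\big((\la^{1-p'})_Q\big)^{p-1}\ge c\ell_Q^{-a}$. So $\la\notin A_p$. Nevertheless, (\ref{L}) holds by (\ref{lower1}), because $\mu\in A_p$.

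To check (\ref{U}), let $\|b\|_{BMO_\eta}=1$. Since $\eta\le w^{-1/(pm)}$, estimate (\ref{upper}) for the weights $1$ and $w$ gives
$$\|\chi_{\Pi_-}T_b^mf\|_{L^p(\la)}\le\|T_b^mf\|_{L^p(w)}\le c\|f\|_{L^p}.$$
On every cube contained in $\Pi_+$, the mean oscillation of $b$ is at most $1$. By Jones's extension theorem \cite{J}, applied to the half-space, there is $\widetilde b$ with $\widetilde b=b$ on $\Pi_+$ and $\|\widetilde b\|_{BMO}\le c$. As $K=0$ on $\Pi_+\times\Pi_-$, we have $T_b^mf=T_{\widetilde b}^mf$ on $\Pi_+$. The unweighted case of (\ref{upper}) now gives
$$\|\chi_{\Pi_+}T_b^mf\|_{L^p(\la)}\le c\|f\|_{L^p}.$$
This proves (\ref{U}).

\section{Remarks and complements}

\begin{remark}
Let $T$ be as in (\ref{opt1}). The estimate
$$\|T_b^m\|_{L^p(\mu)\to L^p(\la)}\le c[\la]_{A_p}^\alpha[\mu]_{A_p}^\beta\|b\|^m_{BMO_{\nu^{1/m}}}$$
holds for all $\la,\mu\in A_p$ and all $b$ if and only if
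$$\alpha\ge q,\qquad\beta\ge q,\qquad\alpha+\beta\ge(m+1)q.$$
Indeed, these conditions say exactly that $\Phi(s,t)\le cs^\alpha t^\beta$ for all $s,t\ge1$. The minimal pairs form the segment from $(q,mq)$ to $(mq,q)$, and the pair found in \cite{LOR19} is its midpoint. So for every $p$ and every $m\ge2$, either exponent in \cite{LOR19} can be lowered at the expense of the other. This answers the question raised in \cite{LLO}.
\end{remark}

\begin{remark}
The standing assumption $b\in L^m_{\rm loc}$ costs nothing in Theorem \ref{main}(i). For $m\ge2$ it follows from $b\in BMO_{\nu^{1/m}}$, by (\ref{aug}), the local integrability of $\nu$, and the $L^m$ boundedness of sparse operators.
\end{remark}

\begin{remark}
For a general non-degenerate kernel, (\ref{rwt}) implies $b\in BMO_{\nu^{1/m}}$ as soon as one of $\log\mu$, $\log\la$ belongs to $BMO$. Indeed, Chebyshev's inequality on $AQ$ gives $\log(\alpha/\widetilde\alpha)\le c\|\log\mu\|_{BMO}$ and $\log(\beta/\widetilde\beta)\le c\|\log\la\|_{BMO}$ in (\ref{split}). In particular, it suffices that one of the two weights is in $A_\infty$.
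\end{remark}

\begin{remark}
The weight-free estimate (\ref{lower2}) holds when the kernel is two-sided. By (\ref{opt2}), it fails for every one-sided $T_\Omega$. For $n\ge2$ some operators $T_\Omega$ are of neither kind; in the plane, take $\Omega$ supported near three directions at angles $2\pi/3$. Estimate (\ref{lower1}) and Theorem \ref{conv}(ii) apply to them, but we do not know whether (\ref{lower2}) does.
\end{remark}

\end{document}
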